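\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,array}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\textup{(\alph*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Vfive}{\textup{(V)}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Taut surface singularities and minimal cycles]{The classification of taut surface singularities via minimal cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Laufer's classification of taut normal complex surface singularities. When the logarithmic tangent bundle of a resolution has nonzero first cohomology, we pass to a minimal exceptional cycle with the same property. Serre duality and the residue theorem impose linear inequalities on its multiplicities. These inequalities have no solution on a graph in Laufer's list, whether or not the singularity is rational. Every other graph is excluded by an explicit cycle of multiplicity at most five. The argument also proves the criterion of Park and Shin on \(5E\), together with its optimality.
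\end{abstract}

\maketitle

\section{Introduction}

We study logarithmic vector fields on a resolution through the smallest exceptional cycles on which their first cohomology is nonzero. Let \((X,E)\to(V,0)\) be the minimal good resolution of a normal complex surface singularity, and let \(S_X=\Theta_X(-\log E)\). On a minimal cycle \(Y\) with \(H^1(Y,S_X|_Y)\neq0\), Serre duality provides a twisted logarithmic one-form that vanishes identically on no component. The existence of this form makes the multiplicities of \(Y\) convex along the chains of the dual graph and bounds their slopes at the nodes. The resulting inequalities do not involve the analytic structure.

These inequalities give a short proof of the classification of taut singularities, which is due to Laufer~\cite{Laufer1973} and was recently reproved by Park and Shin~\cite{ParkShin}. On a graph in the list they are contradictory, so the cohomology vanishes for all analytic structures at once. On the other graphs, nonvanishing follows from a single component or from Riemann--Roch. In neither direction do we have to compute a cohomology group or a restriction map on a nonreduced cycle.

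\subsection{Main results}

All singularities are complex analytic, and the exceptional components of a good resolution are smooth. Throughout, \(\Gamma\) denotes the weighted dual graph of a minimal good resolution; in particular it is connected and negative definite. A \emph{realization} of \(\Gamma\) is a minimal good resolution with this graph. The graph is \emph{taut} if it determines the singularity up to analytic isomorphism.

For a vertex \(v\), let \(E_v\) be the corresponding curve, \(-b_v\) its self-intersection, and \(t_v\) its valency. We call \(v\) a \emph{leaf} if \(t_v=1\) and a \emph{node} if \(t_v\geq3\). If \(P\) is a node of a tree, the connected components of \(\Gamma-P\) are the \emph{branches} at \(P\), and a branch without nodes is an \emph{arm}. An arm is written \([b_1,\dots,b_r]\), starting next to \(P\). Its \emph{value} is the continued fraction \(b_1-1/(b_2-\cdots-1/b_r)\). We state the list in the form given in~\cite[Theorem~1]{ParkShin}.

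\begin{maintheorem}[Classification]\label{thm:main}
The graph \(\Gamma\) is taut precisely when all its curves are rational and it lies in one of the classes \textup{(a)--(d)} below. Apart from the exception in \textup{(b)}, all \(b_v\) are at least \(2\).
\end{maintheorem}

\begin{enumerate}[itemsep=\medskipamount]
\item \emph{Chains.}

\item \emph{Circuits} in which some \(b_v\geq3\). A circuit with two vertices may also have \(b_1=1\) and \(b_2\geq5\).

\item \emph{Trees with one node \(P\), of valency three.} Either \(b_P\geq3\), or \(b_P=2\) and the arms, suitably ordered, appear in one of three mutually exclusive rows:
\begin{center}
\begin{tabular}{@{}clll@{}}
\toprule
Row & First arm & Second arm & Third arm\\
\midrule
I & \([p]\) & value \(\geq2\) & arbitrary\\
II & \([p]\), \(p\geq3\) & \([2,q]\) & value \(<2\)\\
III & \([2]\) & \([2,q]\) & value in \([4/3,2)\), or \([2,2,2,q']\)\\
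\bottomrule
\end{tabular}
\end{center}

\item \emph{Trees with two nodes, both of valency three.} For either ordering \((P,Q)\) of the nodes, let \([c_1,\dots,c_e]\) be the possibly empty chain between them, read from \(P\). Put \(d=\sum_i(c_i-2)\), and let \(s_P,s_Q\) be the numbers of arms of length at least two at \(P,Q\). For each ordering with \(b_P=2\), the node \(P\) must appear in a row of the following table.
\begin{center}
\begin{tabular}{@{}clll@{}}
\toprule
Row & First arm & Second arm & Connecting chain\\
\midrule
0 & \([p]\) & \([q]\) & arbitrary\\
1 & \([p]\) & \([q_1,\dots,q_r]\), \(r\geq2\), \(q_1\geq3\) & arbitrary\\
2 & \([p]\), \(p\geq3\) & \([2,q]\) & arbitrary\\
3 & \([2]\) & \([2,q]\) & \(e\leq1\) or \((c_1,c_2)\neq(2,2)\)\\
4 & \([2]\) & \([2,q]\) & \(c_1=c_2=2\), and \(e=2\) or \(c_3\geq3\)\\
5 & \([p]\) & \([2,q_2,\dots,q_r]\), \(r\geq3\) & \(e=0\) or \(c_1\geq3\)\\
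\bottomrule
\end{tabular}
\end{center}
For each such ordering, two further conditions must hold:
\begin{itemize}
\item[\((\alpha)\)] if \(s_P=1\) and \(d=0\), then \(b_Q\geq3\) and \(s_Q\leq b_Q-2\);
\item[\((\beta)\)] if \(P\) is in row 4 or 5 and \(s_Q\geq1\), then \(b_Q+d\geq4\).
\end{itemize}
\end{enumerate}

The same proof gives the second main result of Park and Shin~\cite[Theorem~2]{ParkShin}.

\begin{maintheorem}\label{thm:five}
Tautness of \(\Gamma\) is equivalent to the condition
\begin{equation}\tag{V}
H^1(5E,S_X|_{5E})=0\quad\text{for every realization of }\Gamma.
\end{equation}
The equivalence fails if \(5\) is replaced by any of \(1,2,3,4\).
\end{maintheorem}

\subsection{The calculation on a minimal cycle}

Laufer~\cite{Laufer1973} proves the classification by \v{C}ech computations on plumbing schemes. Park and Shin~\cite{ParkShin} treat one node through weighted homogeneous models and results of Wahl on rational singularities. For two nodes, they compute restriction images on eight types of cycles, assemble them into a quiver representation, and solve an interpolation problem; the nonrational family needs a separate argument. Wahl~\cite{Wahl2016} recovers the part of the list with reduced fundamental cycle from a vanishing theorem. Here Proposition~\ref{prop:minimal} replaces all these vanishing arguments, and what remains of sufficiency is the addition of linear inequalities.

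Like the earlier proofs, ours starts from the general cohomological criterion for tautness, Theorem~\ref{thm:criterion}. The other results that we quote are Serre duality, Riemann--Roch, and Grauert's theorems on direct images and contractions. No statement of~\cite{ParkShin} is used, and we do not need or reprove their description of the cohomology by quiver representations.

Several ingredients have earlier sources. Dualizing and removing one component at a time is the method of Wahl's vanishing theorems~\cite{Wahl1975}, \cite[\S3]{Wahl2016}; the passage to a minimal cycle is also the idea behind automatic adjunction~\cite[Lemma~2.4]{CFHR}. Lemma~\ref{lem:residue} is a form of the Camacho--Sad formula~\cite{CamachoSad}, and its combination with negative definiteness parallels~\cite[Lemma~2.5]{Wahl2016}. Proposition~\ref{prop:shape} follows~\cite[Proposition~2.6]{Wahl2016}. The configurations in Lemma~\ref{lem:excluded} are those of types \(\widetilde E_6,\widetilde E_7,\widetilde E_8\) singled out by Stevens~\cite{Stevens}. Park and Shin~\cite[\S5.6]{ParkShin} use an Euler characteristic to prove \((\beta)\), and the cycles in Proposition~\ref{prop:two-necessity} are adapted from theirs. Our contribution is the numerical description of minimal cycles and the deduction of the whole list from it.

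\subsection{Outline of the proof}

We show that tautness implies \Vfive, that \Vfive{} places the graph in the list, and that a listed graph is taut. Section~\ref{sec:euler} derives numerical consequences of \Vfive. Section~\ref{sec:minimal} establishes the inequalities for a minimal cycle and settles chains and circuits. Sections~\ref{sec:one} and~\ref{sec:two} treat trees with one and two nodes. Section~\ref{sec:end} collects the implications and proves optimality.

\section{Euler characteristics and possible graphs}\label{sec:euler}

We take \(V\) to be a small Stein representative and write \(K=K_X\), \(S=S_X\), and \(\Omega=\Omega^1_X(\log E)=S^\vee\). A \emph{cycle} is a nonzero effective divisor \(Y=\sum y_vE_v\). The notation \(S|_Y\) means \(S\otimes\cO_Y\).

\subsection{Tautness and finite cycles}

The following criterion goes back to Laufer~\cite[Theorems~3.9--3.10]{LauferDeformations}. We use the formulation in~\cite[Theorem~9.1]{Wahl2016}.

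\begin{theorem}\label{thm:criterion}
Tautness of \(\Gamma\) is equivalent to the vanishing of \(H^1(X,S)\) on all realizations of \(\Gamma\).
\end{theorem}

Coherent sheaves on \(X\) have no second cohomology. Hence \(H^1(X,S)\) maps onto \(H^1(Y,S|_Y)\), and \(H^1(Z,S|_Z)\) maps onto \(H^1(Y,S|_Y)\) whenever \(Y\leq Z\). By the theorem on formal functions~\cite{Grauert1960}, \(H^1(X,S)\) is the inverse limit of these groups. Thus \(\Gamma\) is taut if and only if \(H^1(Y,S|_Y)=0\) for all cycles on all realizations. In particular, tautness implies \Vfive.

\subsection{Residues along a component}

Let \(D_v\subset E_v\) be the divisor of the \(t_v\) crossing points. If \(z\) is a local equation of \(E_v\), the coefficient of \(dz/z\) defines the residue in the exact sequence
\begin{equation}\label{eq:residue}
0\to\Omega^1_{E_v}(D_v)\to\Omega|_{E_v}\xrightarrow{\ \res_v\ }\cO_{E_v}\to0.
\end{equation}
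At a crossing, \(\Omega\) has basis \(dx/x,dz/z\). An element of its fiber there is therefore determined by its two residues.

\begin{lemma}\label{lem:residue}
Let \(\eta\in H^0(E_v,\Omega|_{E_v})\), and let \(\rho\) be the constant \(\res_v\eta\). For \(p\in D_v\), let \(\rho_p\) be the residue of \(\eta(p)\) along the other component through \(p\). Then
\[
\rho\,E_v^2+\sum_{p\in D_v}\rho_p=0.
\]
\end{lemma}

\begin{proof}
Choose a nonzero meromorphic section of the conormal bundle of \(E_v\). Write it locally as \(gz\), with \(g\) meromorphic on \(E_v\). For a unit \(f\) on \(X\), the class of \(df/f\) in \(\Omega|_{E_v}\) depends only on \(f|_{E_v}\). Hence the expressions \(dg/g+dz/z\) glue to a meromorphic section \(\theta\) of \(\Omega|_{E_v}\) with \(\res_v\theta=1\). Then \(\eta-\rho\theta\) is a meromorphic one-form on \(E_v\). Its residues add up to \(\sum\rho_p-\rho\deg\cO_{E_v}(-E_v)\), and this sum is zero.
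\end{proof}

\subsection{Numerical obstructions}

Put \(\chi(Y)=\chi(Y,S|_Y)\). Since \(\det S=\cO_X(-K-E)\), Riemann--Roch gives \(\chi(Y)=-Y\cdot(Y+K)-Y\cdot(K+E)\). If all components are rational, then \(K\cdot E_v=b_v-2\) and \((K+E)\cdot E_v=t_v-2\), so that
\begin{equation}\label{eq:chi}
\chi(Y)=\sum_{\text{edges }vw}(y_v-y_w)^2+\sum_v\Bigl[(b_v-2)y_v(y_v-1)+(2-t_v)y_v(y_v+1)\Bigr].
\end{equation}

\begin{lemma}\label{lem:obstructions}
Assume \Vfive. Then all components are rational and have valency at most three. Moreover, for a cycle \(Y\leq5E\):
\begin{enumerate}
\item \(\chi(Y)\geq0\);
\item \(\chi(Y)\geq1\) if \(\Gamma\) is a tree and the support of \(Y\) is connected and contains exactly one node.
\end{enumerate}
\end{lemma}

\begin{proof}
On every realization, \(H^1(Y,S|_Y)=0\) for all \(Y\leq5E\). This proves (a). For \(Y=E_v\), Serre duality and \eqref{eq:residue} show that \((\Omega^1_{E_v})^{\otimes2}(D_v)\) has no nonzero section. Hence \(E_v\) is rational and \(t_v\leq3\).

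For (b), it suffices to find one realization with \(H^0(Y,S|_Y)\neq0\). Let \(N_v\) be the total space of \(\cO_{\mathbb P^1}(-b_v)\), with charts \((x,z)\) and \((x',z')=(1/x,x^{b_v}z)\). Mark the first \(t_v\) of the points \(x=0\), \(x'=0\), \(x=1\) on the zero section. At these points use the coordinates \((x,z)\), \((x',z')\), \((x-1,z)\), respectively. For each edge, glue small neighborhoods of the two zero sections by exchanging the coordinates at marked points. By Grauert's contraction theorem~\cite{Grauert1962}, this plumbing is a realization of \(\Gamma\).

Call a vector field \emph{diagonal} at a crossing if it is a constant linear combination of the Euler fields of the two coordinates. Let \(P\) be the node in the support. The field \(z\partial_z=z'\partial_{z'}\) on \(N_P\) is diagonal at all three crossings. If \(t_v\leq2\), the identity
\[
\lambda x\partial_x+\mu z\partial_z=-\lambda x'\partial_{x'}+(b_v\lambda+\mu)z'\partial_{z'}
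\]
extends a field that is diagonal at one crossing of \(E_v\) to a logarithmic field on \(N_v\), diagonal at all its crossings. Proceeding outwards from \(P\), we extend \(z\partial_z\) to a section of \(S\) near the support of \(Y\). Its image in \(S|_P\) is nonzero.
\end{proof}

\subsection{The shape of the graph}

Reduced cycles already determine the underlying graph.

\begin{proposition}\label{prop:shape}
If \Vfive{} holds, then \(\Gamma\) is in class \textup{(a)} or \textup{(b)}, or it is a tree with one or two nodes and \(b_v\geq2\) at all other vertices.
\end{proposition}

\begin{proof}
Let \(Y\) be reduced and connected. Suppose that its graph has first Betti number \(c\) and that \(o\) edges join it to the rest of \(\Gamma\). Then \eqref{eq:chi} reads \(\chi(Y)=4(1-c)-o\), and this number is nonnegative. Taking \(Y=E\) shows that \(\Gamma\) contains at most one circuit. If there is one, taking \(Y\) to be that circuit gives \(o=0\), so it is all of \(\Gamma\). A tree with \(n\geq1\) nodes has \(n+2\) leaves, and deleting them gives a cycle with \(\chi(Y)=2-n\). Hence \(n\leq2\).

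By minimality, a vertex with \(b_v=1\) is a node or belongs to a circuit with two vertices. On such a circuit, negative definiteness means \(b_1b_2>4\). On a longer circuit it excludes the case in which all \(b_v=2\).
\end{proof}

\subsection{Excluded configurations at a node}

Call a branch at \(P\) \emph{\(r\)-long} if it starts with a path \(A_1,\dots,A_r\) in which \(A_1,\dots,A_{r-1}\) are \((-2)\)-curves of valency two and \(A_r\) is not a leaf. Thus a branch is \(1\)-long unless it is a single leaf.

\begin{lemma}\label{lem:excluded}
Let \(P\) be a node of a tree satisfying \Vfive. Then \(b_P\geq2\). If \(b_P=2\), the branches at \(P\) are not of any of the following forms:
\begin{itemize}
\item[\textup{(F1)}] three \(1\)-long branches;
\item[\textup{(F2)}] an arm \([p]\) and two \(2\)-long branches;
\item[\textup{(F3)}] the arms \([2]\) and \([2,q]\), and a \(4\)-long branch.
\end{itemize}
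\end{lemma}

\begin{proof}
In each case define \(Y\) by the following table. Multiplicities on a branch are read from \(P\), and unlisted ones are zero.
\[
\begin{array}{c|c|l|l}
\text{case}&y_P&\text{branches}&\text{upper bound for }\chi(Y)\\ \hline
b_P=1&3&(1),\ (1),\ (1)&-18+6+6+6\\
\text{(F1)}&2&(1),\ (1),\ (1)&-6+2+2+2\\
\text{(F2)}&3&(1),\ (2,1),\ (2,1)&-12+6+3+3\\
\text{(F3)}&5&(2),\ (3,1),\ (4,3,2,1)&-30+15+10+5
\end{array}
\]
The first summand is the term of \(P\) in \eqref{eq:chi}. Each other summand collects the terms of the vertices of one branch and of the edges meeting them. To verify the entries, note that a final vertex of multiplicity one and valency \(t\) contributes \(3-t\), together with its outgoing edges. Hence the multiplicities \(r,\dots,1\) on an \(r\)-long branch contribute \(r+1\), or \(r\) if \(A_r\) is a node. A branch \((1)\) next to \(y_P=3\) contributes \(7-t\). The two arms in (F3) contribute \(9+6\) and \(4+4+2\).

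In every row, therefore, \(\chi(Y)\leq0\), and the inequality is strict if the support contains a second node. This contradicts Lemma~\ref{lem:obstructions}.
\end{proof}

\begin{remark*}
The last three cycles arise from the null roots of \(\widetilde E_6,\widetilde E_7,\widetilde E_8\) by subtracting one from every coefficient. The integer five in Theorem~\ref{thm:five} comes from the coefficient six of \(\widetilde E_8\).
\end{remark*}

\section{Minimal cycles}\label{sec:minimal}

In this section all components are rational and have valency at most three. Fix any realization. A cycle \(Y\) is \emph{minimal} if \(H^1(Y,S|_Y)\neq0\) and the corresponding group vanishes for every smaller cycle. Its support is then connected. To prove tautness, we must show that no realization carries a minimal cycle.

\subsection{Degrees of the dualizing sheaf}

Let \(Y\) be minimal, and put \(M=\cO_X(K+Y)\). For every vertex \(v\) of \(\Gamma\), set
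\begin{equation}\label{eq:m}
m_v=M\cdot E_v=\sum_{\text{edges }vw}y_w-b_v(y_v-1)-2.
\end{equation}
A node in the support of \(Y\) is called \emph{negative} if \(m_v=-1\).

\begin{proposition}\label{prop:minimal}
A minimal cycle has the following properties.
\begin{enumerate}
\item Every vertex in its support is a negative node or satisfies \(m_v\geq0\).
\item No two negative nodes are adjacent.
\item Let \(B\leq Y\) be a reduced connected cycle such that every component of \(E-B\) meeting \(B\) is a negative node. Then \(M|_B\) is not trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
The dualizing sheaf of \(Y\) is \(M|_Y\), so Serre duality gives a nonzero section \(\omega\) of \((\Omega\otimes M)|_Y\). For \(E_v\leq Y\), put \(Y'=Y-E_v\) and consider
\[
0\to\Omega(K+Y')|_{Y'}\to\Omega(K+Y)|_Y\to\Omega(K+Y)|_{E_v}\to0.
\]
The space of sections of the first term is dual to \(H^1(Y',S|_{Y'})\), which is zero. Hence \(\omega|_{E_v}\neq0\) for every \(v\) in the support.

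By \eqref{eq:residue}, the bundle \((\Omega\otimes M)|_{E_v}\) is an extension of \(\cO(m_v)\) by \(\cO(m_v+t_v-2)\). If \(m_v<0\), it can have a nonzero section only when \(t_v=3\) and \(m_v=-1\). This proves (a). In that case \(\res_v\omega=0\), and \(\omega|_{E_v}\) is a nonzero section of a trivial line subbundle, so it has no zeros. At a crossing of two negative nodes both residues of \(\omega\) would vanish, and hence so would \(\omega\). This proves (b).

Suppose that \(B\) is as in (c) and that \(M|_B\) is trivial. Regard \(\omega|_B\) as a section of \(\Omega|_B\), let \(\rho_v\in\mathbb C\) be its residue along \(E_v\leq B\), and put \(R=\sum\rho_vE_v\). The residues along the adjacent negative nodes vanish. Lemma~\ref{lem:residue} therefore says that \(R\cdot E_v=0\) for all \(E_v\leq B\). Negative definiteness gives \(R=0\). Thus each \(\omega|_{E_v}\) is a section of \(\Omega^1_{E_v}(D_v)\) without poles. It is zero because \(E_v\simeq\mathbb P^1\), a contradiction.
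\end{proof}

\subsection{Graphs without nodes}

The next argument needs no assumption on the weights.

\begin{proposition}\label{prop:node}
The support of a minimal cycle contains a node. Consequently, the graphs in classes \textup{(a)} and \textup{(b)} are taut.
\end{proposition}

\begin{proof}
Suppose that \(B=Y_{\mathrm{red}}\) contains no node, and let \(t'_v\leq2\) be the valency of \(v\) in the graph of \(B\). For \(E_v\leq B\), adjunction and Proposition~\ref{prop:minimal}(a) give
\[
(Y-B)\cdot E_v=m_v+2-t'_v\geq0.
\]
Hence \((Y-B)^2\geq0\), so \(Y=B\) and all \(t'_v=2\). Thus \(B\) is a circuit, and \(B=E\) because it contains no node. The dualizing sheaf \(M|_E\) of a circuit of rational curves is trivial. This contradicts Proposition~\ref{prop:minimal}(c).
\end{proof}

\subsection{Convexity along an arm}

For the rest of this section, \(\Gamma\) is a tree with one or two nodes, all \(b_v\geq2\), and \(Y\) is a minimal cycle. By \eqref{eq:m}, a vertex outside the support has \(m_v\geq0\), with strict inequality if it is adjacent to the support. Thus \(m_v\geq0\) away from the set \(N\) of negative nodes.

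\begin{corollary}\label{cor:positive}
Every connected component of \(\Gamma-N\) contains a vertex with \(m_v>0\).
\end{corollary}

\begin{proof}
Suppose that \(m_v=0\) throughout a component \(B\). Either \(B=\Gamma\) or \(B\) is adjacent to \(N\), so \(B\) meets the support or is adjacent to it. Any vertex of \(B\) adjacent to the support belongs to it, and hence \(B\leq Y\) by connectedness. A line bundle of multidegree zero on a tree of rational curves is trivial. This contradicts Proposition~\ref{prop:minimal}(c).
\end{proof}

Fix a node \(P\) in the support. Put \(y=y_P\), and let \(\epsilon=1\) if \(P\) is negative and \(\epsilon=0\) otherwise. Follow a branch from \(C_0=P\) through \(C_1,C_2,\dots\) to a leaf or to the other node, and write \(y_i,b_i,m_i\) for the numbers attached to \(C_i\). On an arm of length \(r\), set \(y_{r+1}=0\). If \(C_i\) is not a node, \eqref{eq:m} becomes
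\begin{equation}\label{eq:convex}
y_{i-1}-2y_i+y_{i+1}=m_i+(b_i-2)(y_i-1).
\end{equation}
The right side is nonnegative if \(y_i\geq1\), and the left side is nonnegative if \(y_i=0\). Thus the sequence \((y_i)\) is convex. We call \(u=y_0-y_1\) the \emph{drop} on the branch. Convexity and summation of \eqref{eq:convex} give
\begin{gather}
y_i\geq y-iu,\label{eq:tangent}\\
u=y_j-y_{j+1}+\sum_{i=1}^j\bigl[m_i+(b_i-2)(y_i-1)\bigr],\label{eq:sum}
\end{gather}
the latter whenever none of \(C_1,\dots,C_j\) is a node.

\begin{lemma}\label{lem:arm}
The drop \(u\) on an arm \([b_1,\dots,b_r]\) at \(P\) satisfies:
\begin{enumerate}
\item \((r+1)u\geq y+\epsilon\), and in particular \(u\geq1\); if \((r+1)u=y\), then all \(m_i\) vanish;
\item \((j+1)u\geq y\) if \(b_j\geq3\);
\item \(3u\geq2y-1+\epsilon\) if \(r=1\) and \(b_1\geq3\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Inequality \eqref{eq:tangent} at \(i=r+1\) gives \((r+1)u\geq y\). In case of equality the sequence is linear, so \(y_i\geq1\) for \(i\leq r\), and \eqref{eq:convex} forces all \(m_i=0\). When \(\epsilon=1\), the arm is a component of \(\Gamma-N\), and Corollary~\ref{cor:positive} excludes equality.

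(b) By \eqref{eq:tangent}, it suffices to show that \(u\geq y_j\). This is clear if \(y_j=0\). Otherwise apply \eqref{eq:sum} up to the last vertex of the arm in the support. It gives \(u\geq1+(b_j-2)(y_j-1)\geq y_j\).

(c) If \(y_1=0\), then \(u=y\) and the assertion holds. Otherwise \(m_1\geq\epsilon\) by Corollary~\ref{cor:positive}, and \eqref{eq:m} gives \(y=m_1+b_1(y_1-1)+2\geq\epsilon+3y_1-1\). Substitute \(y_1=y-u\).
\end{proof}

\subsection{Two arms at a node}

Choose two arms at \(P\), with drops \(u_1,u_2\), and let \(u_3\) be the drop on the third branch. Equation \eqref{eq:m} at \(P\) states that the following two expressions are equal:
\begin{equation}\label{eq:sigma}
\sigma:=y-m_P-u_1-u_2=u_3+(b_P-2)(y-1).
\end{equation}
We bound the first expression here, and the second in Sections~\ref{sec:one} and~\ref{sec:two}.

\begin{lemma}\label{lem:two-arms}
The integer \(\sigma\) satisfies the following bounds.
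\begin{enumerate}
\item For any two arms, \(\sigma\leq y-2+\epsilon\).
\item If the first arm has length one, \(2\sigma\leq y-2+\epsilon\).
\item If the arms have lengths one and two, \(6\sigma\leq y+\epsilon\).
\item Suppose that the first arm is \([p]\), and that the second has value at least \(2\), or has length two with \(p\geq3\). Then \(\sigma\leq0\).
\item If both arms have length one and \(\sigma=\epsilon=0\), then \(m_v=0\) on \(P\) and on both arms.
\end{enumerate}
\end{lemma}

\begin{proof}
We have \(\sigma\leq y+\epsilon-u_1-u_2\), so (a), (b), and (c) follow directly from Lemma~\ref{lem:arm}(a).

An arm of value at least \(2\) is \([2]\) or has first entry at least \(3\). In the first case of (d), we therefore have \(2u_1\geq y+\epsilon\) and \(2u_2\geq y\), whence \(2\sigma\leq\epsilon\). In the second case, \(3u_1\geq2y-1+\epsilon\) and \(3u_2\geq y+\epsilon\), whence \(3\sigma\leq1+\epsilon\). In both cases \(\sigma<1\).

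In (e), we have \(y=m_P+u_1+u_2\) with \(m_P\geq0\) and \(2u_i\geq y\). All three inequalities are thus equalities, and Lemma~\ref{lem:arm}(a) applies.
\end{proof}

\section{Trees with one node}\label{sec:one}

An arm has value less than \(2\) exactly when it starts with \(2\) and has length at least two. Iterating \(x\mapsto2-1/x\), its value is less than \((j+1)/j\) exactly when it starts with \(j\) entries \(2\) and has length greater than \(j\). In particular,
\begin{equation}\label{eq:values}
\begin{aligned}
\text{value}<2\quad&\Longleftrightarrow\quad\text{the arm is }[2,q]\text{ or is }2\text{-long},\\
\text{value}<4/3\quad&\Longleftrightarrow\quad\text{the arm is }[2,2,2,q']\text{ or is }4\text{-long}.
\end{aligned}
\end{equation}
Row I has at least two arms of value at least \(2\). In rows II and III only the first arm has this property, and it distinguishes these two rows. The rows are therefore mutually exclusive.

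\begin{proposition}\label{prop:one-necessity}
A tree with one node satisfying \Vfive{} is in class \textup{(c)}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:shape} and Lemma~\ref{lem:excluded}, all \(b_v\geq2\), and we may assume \(b_P=2\). Since (F1) is excluded, one arm is \([p]\). If another arm has value at least \(2\), we are in row I. Otherwise \eqref{eq:values} and (F2) show that one of the other arms is \([2,q]\). For \(p\geq3\) this is row II. For \(p=2\), the third arm is not \(4\)-long by (F3), and \eqref{eq:values} gives row III.
\end{proof}

\begin{proposition}\label{prop:one-sufficiency}
Every graph in class \textup{(c)} is taut.
\end{proposition}

\begin{proof}
Suppose that some realization carries a minimal cycle. Its support contains \(P\) by Proposition~\ref{prop:node}. Form \(\sigma\) from the first two arms. The third branch is also an arm, so \(u_3\geq1\).

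If \(b_P\geq3\), then \eqref{eq:sigma} gives \(\sigma\geq y\), contrary to Lemma~\ref{lem:two-arms}(a). If \(b_P=2\), then \(\sigma=u_3\geq1\), and Lemma~\ref{lem:two-arms}(d) excludes rows I and II. In row III, Lemma~\ref{lem:two-arms}(c) gives \(6u_3\leq y+\epsilon\). The third arm is not \(4\)-long, so it has length at most four or has an entry \(\geq3\) among its first three. Lemma~\ref{lem:arm} gives \(5u_3\geq y+\epsilon\) in the first case and \(4u_3\geq y\) in the second. Either is incompatible with \(6u_3\leq y+\epsilon\) and \(u_3\geq1\).
\end{proof}

\section{Trees with two nodes}\label{sec:two}

Let \(\Gamma\) be a tree with two trivalent nodes and all \(b_v\geq2\). Write \(C_0=P,C_1,\dots,C_{e+1}=Q\) for the path between the nodes, and put
\[
\Delta=\sum_{i=0}^{e+1}(b_i-2)=d+b_P+b_Q-4.
\]
If \(\Delta>0\), let \(H_P\) be the vertex of this path with \(b_v\geq3\) that is closest to \(P\), and let \(h_P\geq0\) be its distance from \(P\). When \(b_P=2\) and \(\Delta>0\), the conditions on the connecting chain in rows 3, 4, and 5 say that \(h_P\leq2\), \(h_P=3\), and \(h_P=1\), respectively. Put
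\[
\kappa_P=\begin{cases}2,&\text{if }b_P=2\text{ and }P\text{ is in row 4 or 5},\\ s_P,&\text{otherwise}.\end{cases}
\]
Then \(0\leq\kappa_P\leq2\), and \(\kappa_P=0\) exactly when \(s_P=0\). Define \(H_Q,h_Q,\kappa_Q\) in the same way.

\subsection{The condition between the nodes}

The two side conditions in class (d) amount to a single inequality.

\begin{lemma}\label{lem:translation}
Suppose that every node with \(b_v=2\) appears in one of rows 0--5. Then \((\alpha)\) and \((\beta)\) hold at all such nodes if and only if
\begin{equation}\label{eq:budget}
\kappa_P+\kappa_Q\leq2\Delta.
\end{equation}
\end{lemma}

\begin{proof}
If \(b_P=2\), then \(b_Q+d=\Delta+2\). For \(\Delta\geq2\), both sides of the equivalence thus hold automatically. For \(\Delta=0\), both say that \(s_P=s_Q=0\). For \(\Delta=1\), inequality \eqref{eq:budget} fails exactly when \(\kappa_P=2\) and \(s_Q\geq1\) for some ordering of the nodes. If \(b_P=2\), this is precisely the failure of \((\beta)\) at \(P\). If \(b_P=3\), then \(b_Q=2\) and \(d=0\), and it is precisely the failure of \((\alpha)\) at \(Q\).
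\end{proof}

\subsection{Necessity}

Lemma~\ref{lem:excluded} produces the rows of the table, and one further cycle produces \eqref{eq:budget}.

\begin{proposition}\label{prop:two-necessity}
A tree with two nodes satisfying \Vfive{} is in class \textup{(d)}.
\end{proposition}

\begin{proof}
All \(b_v\geq2\) by Proposition~\ref{prop:shape} and Lemma~\ref{lem:excluded}. Let \(Y\) have multiplicity two on \(C_0,\dots,C_{e+1}\) and multiplicity one on the first vertex of each arm. In \eqref{eq:chi}, the terms \((b_v-2)y_v(y_v-1)\) add up to \(2\Delta\), and each node contributes a further \(-6\). An arm contributes \(3\) if it has length one and \(2\) otherwise. Hence
\begin{equation}\label{eq:basic}
0\leq\chi(Y)=2\Delta-s_P-s_Q.
\end{equation}

Suppose that \(b_P=2\). The branch containing \(Q\) is \(1\)-long, so \(s_P\leq1\) by (F1). If \(s_P=0\), we are in row 0. If \(s_P=1\), then \(\Delta>0\) by \eqref{eq:basic}, and the branch containing \(Q\) is \(r\)-long for every \(r\leq h_P\). Outside rows 1 and 2, either the arms at \(P\) are \([2]\) and \([2,q]\), or they are \([p]\) and a \(2\)-long arm. In the first case (F3) gives \(h_P\leq3\), which is row 3 or 4. In the second case (F2) gives \(h_P=1\), which is row 5. The same applies to \(Q\).

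We now modify \(Y\) at each node in row 4 or 5.
\begin{itemize}
\item In row 4, give \(P,C_1,C_2\) the multiplicities \(5,4,3\), and give the arms the multiplicities \((2)\) and \((3,1)\).
\item In row 5, give \(P\) multiplicity \(3\), and give the arms the multiplicities \((1)\) and \((2,1)\).
\end{itemize}
As in the proof of Lemma~\ref{lem:excluded}, the node, its arms, and the edges from \(P\) to \(H_P\) now contribute \(-30+15+10+3=-2\) and \(-12+6+3+1=-2\), respectively. Before the modification they contributed \(-s_P=-1\). On the path, only \((-2)\)-curves strictly before \(H_P\) are affected, so the modifications at the two ends do not interfere. The new cycle is contained in \(5E\) and has Euler characteristic \(2\Delta-\kappa_P-\kappa_Q\). This proves \eqref{eq:budget}, and Lemma~\ref{lem:translation} completes the proof.
\end{proof}

\subsection{Sufficiency}

Let \(\Gamma\) be in class (d), and suppose that some realization carries a minimal cycle \(Y\). For a node \(P\) in its support, let \(\epsilon_P\) and \(\sigma_P\) be the numbers of Section~\ref{sec:minimal}, formed from the two arms at \(P\).

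\begin{lemma}\label{lem:end}
If \(s_P=0\), then \(\sigma_P\leq0\). If \(s_P\geq1\), then \(\Delta>0\) and
\[
2\sigma_P\leq\kappa_P\,(y_{H_P}-2+\epsilon_P).
\]
\end{lemma}

\begin{proof}
We omit the subscript \(P\). The first assertion is a case of Lemma~\ref{lem:two-arms}(d). Let \(s\geq1\). Then \(\Delta>0\) by \eqref{eq:budget}. Lemma~\ref{lem:two-arms}(a) for \(\kappa=2\), and (b) for \(\kappa=1\), give \(2\sigma\leq\kappa(y-2+\epsilon)\). This suffices if \(y_H\geq y\).

Otherwise \(H\neq P\), so \(b_P=2\) and \(\sigma=u_3\). By \eqref{eq:tangent}, we have \(y>y_H\geq y-h\sigma\), and hence \(\sigma\geq1\). Lemma~\ref{lem:two-arms}(d) now excludes rows 1 and 2. In row 5, we have \(h=1\) and \(\kappa=2\), and Lemma~\ref{lem:two-arms}(b) gives
\[
y_H-2+\epsilon\geq(y-2+\epsilon)-\sigma\geq\sigma.
\]
In rows 3 and 4, Lemma~\ref{lem:two-arms}(c) gives
\[
y_H-2+\epsilon\geq6\sigma-h\sigma-2\geq(4-h)\sigma.
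\]
The last term is at least \(2\sigma\) in row 3, where \(\kappa=1\). It equals \(\sigma\) in row 4, where \(\kappa=2\).
\end{proof}

\begin{proposition}\label{prop:two-sufficiency}
Every graph in class \textup{(d)} is taut.
\end{proposition}

\begin{proof}
We derive a contradiction from the existence of \(Y\). By Proposition~\ref{prop:node}, we may assume that its support contains \(P\). For \(0\leq j\leq e\), equations \eqref{eq:sum} and \eqref{eq:sigma} give
\begin{equation}\label{eq:path}
\sigma_P=y_j-y_{j+1}+\sum_{i=1}^jm_i+\sum_{i=0}^j(b_i-2)(y_i-1).
\end{equation}

Suppose first that \(Q\) is not in the support, and let \(C_j\) be the last vertex of the path that is. Then \(y_j-y_{j+1}\geq1\), and all other terms in \eqref{eq:path} are nonnegative. Hence \(\sigma_P\geq1\), and so \(s_P\geq1\). Moreover \(\sigma_P\geq y_{H_P}\): either \(y_{H_P}=0\), or the term of \(H_P\) occurs in the last sum. Lemma~\ref{lem:end} gives instead \(\sigma_P\leq y_{H_P}-1\).

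Thus the support contains the whole path. Take \(j=e\) in \eqref{eq:path} and add \eqref{eq:sigma} for \(Q\), whose third drop is \(y_{e+1}-y_e\). We obtain
\begin{equation}\label{eq:balance}
\sigma_P+\sigma_Q=\sum_{i=1}^em_i+\sum_{i=0}^{e+1}(b_i-2)(y_i-1).
\end{equation}
For \(U\in\{P,Q\}\), put \(\tau_U=\tfrac12\kappa_U(y_{H_U}-1)\), with \(\tau_U=0\) if \(s_U=0\). Lemma~\ref{lem:end} gives \(\sigma_U\leq\tau_U\). By that lemma and Lemma~\ref{lem:two-arms}(e), equality is possible only if \(U\) is negative or \(m_v=0\) on \(U\) and its arms.

The last sum in \eqref{eq:balance} is at least \(\tau_P+\tau_Q\). For \(\Delta=0\), both quantities vanish. For \(H_P\neq H_Q\), this follows from \(b_{H_U}-2\geq1\geq\kappa_U/2\). If \(H_P=H_Q\), this vertex has \(b_v-2=\Delta\), and we use \eqref{eq:budget}. Consequently, \eqref{eq:balance} forces
\[
m_1=\dots=m_e=0,\qquad\sigma_P=\tau_P,\qquad\sigma_Q=\tau_Q.
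\]

Let \(B\) consist of the connecting chain, the nodes that are not negative, and the arms at those nodes. We have shown that \(m_v=0\) on \(B\). If \(B\) is nonempty, it is a connected component of \(\Gamma-N\), contrary to Corollary~\ref{cor:positive}. If it is empty, \(P\) and \(Q\) are adjacent negative nodes, contrary to Proposition~\ref{prop:minimal}(b).
\end{proof}

\section{The classification theorem and the fifth thickening}\label{sec:end}

It remains to combine the implications and to show that the multiplicity five is needed.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:five}]
A taut graph satisfies \Vfive, as observed after Theorem~\ref{thm:criterion}. A graph satisfying \Vfive{} has rational components by Lemma~\ref{lem:obstructions}, and it lies in one of the four classes by Propositions~\ref{prop:shape}, \ref{prop:one-necessity}, and~\ref{prop:two-necessity}. The graphs in these classes are taut by Propositions~\ref{prop:node}, \ref{prop:one-sufficiency}, and~\ref{prop:two-sufficiency}. Optimality follows from the example below.
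\end{proof}

\begin{example}
We use the graph of Park and Shin~\cite[\S6.5]{ParkShin}, which has one node with \(b_P=2\) and the arms \([2]\), \([2,3]\), \([2,2,2,2,2]\). It is negative definite because \(1/2+3/5+5/6<2\), so plumbing gives a realization. It has the form (F3) and is therefore not taut. On any realization, the support of a minimal cycle contains \(P\). Lemma~\ref{lem:two-arms}(c), applied to the first two arms, gives
\[
6\leq6u_3=6\sigma\leq y_P+1.
\]
Hence \(y_P\geq5\), and no minimal cycle is contained in \(4E\). It follows that \(H^1(rE,S_X|_{rE})=0\) for \(r\leq4\) on every realization.
\end{example}

\begin{remark*}
Condition \Vfive{} entered the proof only through the conclusions of Lemma~\ref{lem:obstructions}. Those conclusions are therefore a purely numerical characterization of taut graphs.
\end{remark*}

\end{document}
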